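\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
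\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cstar}{\ensuremath{\text{C}^{*}}-}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Similarity Invariance of Lie Ideals]{Similarity Invariance of Lie Ideals\\ in Banach Algebras and CSL Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the closed Lie subspaces over an arbitrary unital Banach algebra to be invariant under conjugation by a given invertible element. The condition can fail: there is a semisimple operator algebra with a weak* closed Lie ideal that is not invariant under inner automorphisms. In contrast, a norm closed subspace of a completely distributive CSL algebra on a separable Hilbert space is a Lie ideal if, and only if, it is invariant under inner automorphisms.

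We also classify the norm closed Lie ideals of these CSL algebras, which include the nest algebras, and we show that both halves of the equivalence fail for subspaces that are not closed.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Hopenwasser and Paulsen \cite{HP} proved that the inner derivations and the inner automorphisms of a Banach algebra have the same closed invariant subspaces, provided that the invertible group is connected. We determine what happens when nothing is assumed about this group. The obstruction turns out to be cohomological. An invertible element $u$ preserves every closed Lie subspace of every Banach bimodule exactly when $\phi(u^{-1},u)=0$ for all bounded bilinear forms $\phi$ satisfying $\phi(a,a)=\phi(a^2,a)=0$. This is proved in section \ref{cocycles}. The same method yields a fact that needs no hypothesis at all: if $\sL$ is a Lie ideal in any unital complex algebra $\sA$, then $[\sL,\sA]$ is invariant under all inner automorphisms.

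Section \ref{CSL} concerns the non-self-adjoint algebras that motivated \cite{HP}. Connectedness was not available there, and the equivalence was obtained for strongly closed subspaces over certain CSL algebras whose atoms are ordered like a set of integers. We prove it for \emph{norm} closed subspaces over every completely distributive CSL algebra on a separable Hilbert space. This class contains the nest algebras, their finite tensor products, and all CSL algebras with totally atomic lattice. We then classify the norm closed Lie ideals of these algebras in terms of associative ideals and a trace. For weak* closed subspaces the equivalence holds over every CSL algebra. We have not been able to decide the norm closed case for CSL algebras that are not completely distributive.

Section \ref{examples} shows that the hypotheses are needed. The obstruction of section \ref{cocycles} occurs for a weak* closed Lie ideal in a semisimple operator algebra, and it can occur for an element whose class in $K_1$ is zero. Marcoux and Sourour \cite{MS} proved the equivalence for weakly closed subspaces of nest algebras, and for arbitrary subspaces when there are no finite dimensional atoms. We show that closure cannot be dropped in general: both implications fail in the algebra of upper triangular operators on $\ell^2$. They also fail in an AF \cstar algebra.

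All algebras are complex and unital, and bimodules are unital. In a Banach bimodule the actions are assumed bounded. Following \cite{HP}, a subspace $\sL$ of an $\sA$-bimodule is a \emph{Lie subspace} if it contains $[x,a]=xa-ax$ for all $x\in\sL$ and $a\in\sA$, and is \emph{similarity invariant} if $u^{-1}\sL u\subseteq\sL$ for all invertible $u\in\sA$. A Lie subspace of $\sA$ itself is a \emph{Lie ideal}, and two-sided ideals are called \emph{associative ideals}. The notation $[\sL,\sA]$ means the linear span of the commutators. We use \cite[Theorem 1]{HP} freely: a closed subspace of a Banach bimodule is a Lie subspace exactly when it is invariant under conjugation by $\sG$, the identity component of the invertible group $\sA^{-1}$. In particular, a closed similarity invariant subspace is always a Lie subspace, an observation due to Topping.

Fong, Miers and Sourour \cite{FMS} proved the equivalence for arbitrary subspaces of $\sB(\sH)$. The closed Lie ideals of \cstar algebras were described by Miers \cite{Mi} and by Bre\v sar, Kissin and Shulman \cite{BKS}; see also Robert \cite{Ro}. Our classification is the counterpart of theirs for CSL algebras. Earlier structure theorems for nest algebras and reflexive algebras concern weakly closed subspaces; see Hudson, Marcoux and Sourour \cite{HMS}, Lu and Yu \cite{LY}, and Oliveira and Santos \cite{OS}. To reach the norm topology we use the paving theorem of Marcus, Spielman and Srivastava \cite{MSS}, which Orr \cite{Or} has applied to maximal ideals of nest algebras. The matrix unit calculations are in the spirit of \cite{FMS,Mu,MS}. The algebra $\fT$ of section \ref{cocycles} was introduced by T.~Shulman and V.~Shulman \cite{SS}, who computed it for singly generated algebras. Their observation that the function $1/z$ obstructs the same computation for Laurent polynomials underlies Example \ref{ex:semisimple} and Proposition \ref{residue}.

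\section{Jordan Cocycles and Similarity}\label{cocycles}

We first introduce the forms that measure the failure of similarity invariance.

\begin{definition}
A \emph{Jordan cocycle} on an algebra $\sA$ is a bilinear form $\phi$ such that $\phi(a,a)=\phi(a^2,a)=0$ for all $a\in\sA$.
\end{definition}

Such forms correspond to the cyclic Jordan derivations from $\sA$ to its dual, which appear in a different connection in \cite{ABEV}. Every cyclic $1$-cocycle in the sense of Connes \cite{Co} is a Jordan cocycle. For a cyclic cocycle, $\phi(u^{-1},u)$ is, up to normalization, the pairing of $\phi$ with the class of $u$ in $K_1$.

\begin{theorem}\label{criterion}
Let $u$ be an invertible element of a Banach algebra $\sA$. The following are equivalent.
\begin{enumerate}
\item[(i)] $u^{-1}\sL u\subseteq\sL$ for every closed Lie subspace $\sL$ of every Banach $\sA$-bimodule.
\item[(ii)] $u^{-1}\sL u\subseteq\sL$ for every closed Lie ideal $\sL$ of every Banach algebra that contains $\sA$ as a unital subalgebra.
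\item[(iii)] $\phi(u^{-1},u)=0$ for every bounded Jordan cocycle $\phi$ on $\sA$.
\end{enumerate}
\end{theorem}

The algebra $\sA\otimes\sA^{\mathrm{op}}$ acts on every bimodule by $(a\otimes b)x=axb$. Put
\[
\delta_a=a\otimes1-1\otimes a,\qquad g_u=u^{-1}\otimes u,
\]
and let $\fT$ be the linear span of all nonempty products of the elements $\delta_a$. If $x$ belongs to a Lie subspace $\sL$, then $\fT x\subseteq[\sL,\sA]$. For a linear functional $\Lambda$ on $\sA\otimes\sA^{\mathrm{op}}$, define
\[
\phi_\Lambda(a,b)=\Lambda(a\otimes b-ab\otimes1).
\]
Thus $\Lambda(g_u-1)=\phi_\Lambda(u^{-1},u)$.

Write $a\circ b=ab+ba$. By polarization, a bilinear form is a Jordan cocycle exactly when it is antisymmetric and
\begin{equation}\label{J}
\phi(c,a\circ b)=\phi(b\circ c,a)+\phi(c\circ a,b)\qquad(a,b,c\in\sA).
\end{equation}
Taking $a=b=1$ gives $\phi(c,1)=0$.

\begin{lemma}\label{annihilator}
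A linear functional $\Lambda$ vanishes on $\fT$ if, and only if, $\phi_\Lambda$ is a Jordan cocycle.
\end{lemma}

\begin{proof}
Write $\phi=\phi_\Lambda$. Fix $a$, and let $s=a\otimes1$ and $t=1\otimes a$. These elements commute, $s^n-t^n=\delta_{a^n}$, and $\phi(a^m,a^n)=\Lambda(s^mt^n-s^{m+n})$. The identities
\begin{align*}
s^2-st&=\tfrac12(s^2-t^2)+\tfrac12(s-t)^2,\\
s^3-s^2t&=\tfrac13(s^3-t^3)+\tfrac12(s-t)(s^2-t^2)+\tfrac16(s-t)^3
\end{align*}
show that $\phi$ is a Jordan cocycle when $\Lambda(\fT)=0$.

Conversely, suppose that $\phi$ is a Jordan cocycle. By \eqref{J},
\[
\phi(a^m,a^{n+1})=\phi(a^{m+n},a)+\phi(a^{m+1},a^n),
\]
so $\phi(a^m,a^n)=n\,\phi(a^{m+n-1},a)$ for $m\ge0$ and $n\ge1$. The case $m=0$ gives $\phi(a^{n-1},a)=0$, and therefore $\phi(a^m,a^n)=0$ for all $m$ and $n$. Hence $\Lambda(p(s,t))=\Lambda(p(s,s))$ for every polynomial $p$. In particular, $\Lambda(\delta_a^n)=0$ for $n\ge1$.

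These powers span $\fT$. Indeed, since $[\delta_a,\delta_b]=\delta_{[a,b]}$, a product of $n$ generators differs from its symmetrization by a combination of shorter nonempty products. By polarization, the symmetrization is a combination of $n$th powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (i) implies (ii). Assume (ii), and let $\phi$ be a bounded Jordan cocycle. Make the projective tensor product $\sX=\sA\widehat\otimes\sA$ a bimodule by $a(x\otimes y)b=ax\otimes yb$. Let $x_0=1\otimes1$, and let $\sL$ be the closure of $\bbC x_0+\fT x_0$. This is a closed Lie ideal in the Banach algebra $\sA\oplus\sX$, where products of two elements of $\sX$ are zero. The bounded functional $\Lambda(a\otimes b)=\phi(a,b)$ satisfies $\phi_\Lambda=\phi$ and $\Lambda(x_0)=0$, so it vanishes on $\sL$ by Lemma \ref{annihilator}. Thus $\phi(u^{-1},u)=\Lambda(u^{-1}x_0u)=0$.

Now assume (iii). Let $\sL$ be a closed Lie subspace, let $x\in\sL$, and let $\varphi$ be a bounded functional that vanishes on $\sL$. The functional $\Lambda(a\otimes b)=\varphi(axb)$ vanishes on $\fT$, so $\phi_\Lambda$ is a bounded Jordan cocycle. Hence $\varphi(u^{-1}xu-x)=\phi_\Lambda(u^{-1},u)=0$. By the Hahn--Banach theorem, $u^{-1}xu\in\sL$.
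\end{proof}

The next theorem shows that the failure of invariance is tightly limited, even when there is no topology. Write $(u,v)=uvu^{-1}v^{-1}$.

\begin{theorem}\label{universal}
Let $\sL$ be a Lie subspace of a bimodule over an algebra $\sA$. Then $[\sL,\sA]$ is similarity invariant. Moreover, $\sL$ is invariant under conjugation by $((u,v),w)$ for all $u,v,w\in\sA^{-1}$.
\end{theorem}

\begin{proof}
Let $\Lambda$ vanish on $\fT$, and put $\phi=\phi_\Lambda$. Two applications of \eqref{J} give each of
\begin{align*}
\phi(c,a\circ(a\circ b))&=\phi\bigl((a\circ b)\circ c+b\circ(c\circ a),a\bigr)+\phi((c\circ a)\circ a,b),\\
\phi(c,a^2\circ b)&=\phi(a\circ(b\circ c),a)+\phi(c\circ a^2,b).
\end{align*}
Subtracting, we obtain Herstein's identity for Jordan derivations \cite{He} in the form
\[
\phi(c,aba)=\phi(bac+cab,a)+\phi(aca,b).
\]
Replacing $(a,b,c)$ by $(u,c,u^{-1})$ gives $\phi(u^{-1},ucu)=\phi(c,u)$. Consequently, if $b=uc$,
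\[
\Lambda(g_u\delta_b)=\Lambda(u^{-1}b\otimes u-u^{-1}\otimes bu)=\phi(c,u)-\phi(u^{-1},ucu)=0.
\]
As $\Lambda$ was arbitrary, $g_u\delta_b\in\fT$ for every $b\in\sA$. Thus $u^{-1}[b,x]u\in\fT x\subseteq[\sL,\sA]$ for $x\in\sL$, which is the first assertion.

Since $\delta_bg_u=g_u\delta_{ubu^{-1}}$, it also follows that $\fT$ is an ideal in the algebra spanned by $\fT$ and all the $g_u$. Let $k_u$ be the image of $g_u-1$ in the quotient, and let $\mathfrak k$ be the span of the $k_u$. From $g_ug_v=g_{vu}$ we get
\begin{equation}\label{k}
k_{vu}=k_u+k_v+k_uk_v,
\end{equation}
so $\mathfrak k$ is an algebra. The antisymmetry of Jordan cocycles and Lemma \ref{annihilator} give $k_{u^{-1}}=-k_u$. Comparing \eqref{k} with the same formula for $u^{-1}v^{-1}$ yields $k_uk_v=-k_vk_u$. So any two elements of $\mathfrak k$ anticommute. For $x,y,z\in\mathfrak k$ we then have both $xyz=zxy$ and $(xy)z=-z(xy)$; hence $\mathfrak k^3=0$. The group $1+\mathfrak k$ is therefore nilpotent of class at most two, and $g_c-1\in\fT$ for $c=((u,v),w)$.
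\end{proof}

\begin{corollary}
Let $\sA$ be a Banach algebra such that the group $\sA^{-1}/\sG$ has no nonzero homomorphism into $(\bbC,+)$. Then every closed Lie subspace of a Banach $\sA$-bimodule is similarity invariant.
\end{corollary}

\begin{proof}
Let $\phi$ be a bounded Jordan cocycle and put $\Lambda(a\otimes b)=\phi(a,b)$. Work in $\sA\widehat\otimes\sA^{\mathrm{op}}$. The closure $\overline{\fT}$ is stable under multiplication by each $g_v$. Since $g_{e^a}=\exp(-\delta_a)$, it contains $g_u-1$ for all $u\in\sG$. For fixed $v$, the map $u\mapsto\Lambda(k_uk_v)$ is a homomorphism, by \eqref{k} and the relation $\mathfrak k^3=0$. It vanishes on $\sG$, so it is zero. Now \eqref{k} shows that $u\mapsto\Lambda(k_u)=\phi(u^{-1},u)$ is a homomorphism. It too vanishes on $\sG$, and Theorem \ref{criterion} applies.
\end{proof}

\section{CSL Algebras}\label{CSL}

In this section $\sA\subseteq\sB(\sH)$ is a CSL algebra, that is, a reflexive algebra whose invariant projections commute. Its diagonal is the von Neumann algebra $\sE=\sA\cap\sA^*=(\Lat\sA)'$. The invertible group of $\sE$ is connected, so every norm closed Lie subspace over $\sA$ is invariant under conjugation by $\sE^{-1}$. See \cite{Da} for the standard facts about CSL algebras used below.

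Let $\sL\subseteq\sB(\sH)$ be a Lie subspace. If $e,f\in\sA$ are idempotents with $ef=fe=0$, then
\begin{equation}\label{corner}
exf=-\tfrac12\bigl([e,[f,x]]+[e,[e,[f,x]]]\bigr)\in[\sL,\sA]\qquad(x\in\sL).
\end{equation}

\subsection{Weak* closed subspaces}

We treat this case first, since it shows the plan of the norm argument in a simple form. It extends \cite[Theorem 2]{HP} to all CSL algebras. The weakly closed Lie ideals of reflexive algebras are the subject of \cite{LY}.

\begin{theorem}\label{weak}
Let $\sA$ be any CSL algebra. A weak* closed subspace of $\sB(\sH)$ is a Lie subspace over $\sA$ if, and only if, it is similarity invariant.
\end{theorem}

\begin{proof}
Let $\sL$ be a weak* closed Lie subspace. Let $\sR$ be the weak* closed span of the sets $p\sA p^\perp$, for $p\in\Lat\sA$, and let $\sK$ be the weak* closed span of the sets $\sL\cap p\sA p^\perp$. If $y\in p\sA p^\perp$ and $a\in\sA$, then $ay=[pap,y]$ and $ya=[y,p^\perp ap^\perp]$ lie in $p\sA p^\perp$. Hence $\sR$ and $\sK$ are associative ideals, and $\sK\subseteq\sL$.

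The symmetries $2p-1$ generate an abelian group. By the Markov--Kakutani theorem, the weak* closed convex hull of the conjugates of an operator $z$ under this group contains some $\tilde z\in\sE$. For a generator $\gamma=2p-1$, we have $z-\gamma z\gamma=2(pzp^\perp+p^\perp zp)$. It follows that $a-\tilde a\in\sR$ for $a\in\sA$. By \eqref{corner}, it also follows that $x-\tilde x$ lies in the weak* closure of $[\sL,\sA]$ for $x\in\sL$.

Thus $\sA=\sE+\sR$. The ideal $\sE\cap\sR$ of $\sE$ is weak* closed, so it is a direct summand. Every $u\in\sA^{-1}$ can therefore be written $u=vw$ with $v\in\sE^{-1}$ and $w-1\in\sR$. It suffices to show that $w^{-1}xw\in\sL$ for $x\in\sL$. By Theorem \ref{universal}, the weak* closure of $[\sL,\sA]$ is similarity invariant, so we may replace $x$ by $\tilde x$. Then $x$ commutes with $\Lat\sA$, whence $[x,\sR]\subseteq\sK$. Finally, $w^{-1}xw-x=w^{-1}[x,w-1]\in\sK$.
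\end{proof}

\subsection{Norm closed subspaces}

For the rest of this section, $\sH$ is separable and $\Lat\sA$ is completely distributive. We use the latter hypothesis only through the theorem of Laurie and Longstaff \cite{LL} (see also \cite[Chapter 23]{Da}), by which the finite rank operators in such an algebra are weak* dense.

\begin{theorem}\label{norm}
Let $\sA$ be a completely distributive CSL algebra on a separable Hilbert space. A norm closed subspace of $\sB(\sH)$ is a Lie subspace over $\sA$ if, and only if, it is similarity invariant.
\end{theorem}

The \emph{atoms} are the minimal projections $F$ of $(\Lat\sA)''$. Let $P$ be their sum and let $Q=1-P$. Each atom is a difference of two comparable invariant projections, so $\pi(a)=\sum_FFaF$ defines a contractive homomorphism of $\sA$ onto
\[
\sM=\sum\nolimits_F^{\oplus}\sB(F\sH)\subseteq\sE .
\]
Put $\sS=\ker\pi$. We shall control the part of $\sA$ on $P\sH$ by paving. On $Q\sH$ we use the following form of infinite multiplicity. For continuous nests it can be deduced from the similarity theory, as in \cite{DO}; here we construct it directly.

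\begin{lemma}\label{family}
There are $s_j,t_j\in Q\sA Q$, for $j\in\bbN$, such that $t_is_j=\delta_{ij}Q$ and both the row $(s_j)$ and the column $(t_j)$ are bounded operators.
\end{lemma}

\begin{proof}
We work on $Q\sH$ and write $1$ for $Q$. The compact operators in $Q\sA Q$ form a closed subspace whose bidual is its weak* closure, $Q\sA Q$. By Goldstine's theorem, there are compact contractions $e_n\in Q\sA Q$ converging weak* to $1$. Then $e_n\to1$ and $e_n^*\to1$ strongly. After passing to a subsequence, we have
\[
\|(1-e_n)k\|,\ \|k(1-e_n)\|\le\tfrac1{10}4^{-n}
\quad\text{whenever }k\in\{e_m,e_m^*\},\ m<n.
\]
Put $e_0=e_{-1}=0$, $f_n=e_n-e_{n-1}$ and $h_n=e_{n+1}-e_{n-2}$. Since
\[
h_nf_n-f_n=-(1-e_{n+1})f_n-e_{n-2}(1-e_{n-1})+e_{n-2}(1-e_n),
\]
we have $\sum\|h_nf_n-f_n\|<1/5$. So $\sum h_nf_n$ converges strongly to an operator within $1/5$ of $1$. In the same way, $\|f_nf_m^*\|=O(4^{-n})$ for $n\ge m+2$, and $\|h_m^*h_n\|=O(4^{-n})$ for $n\ge m+4$. By Schur's test, the operator matrices $(f_nf_m^*)$ and $(h_m^*h_n)$ are bounded. Hence $\sum f_n^*f_n$ and $\sum h_nh_n^*$ converge strongly.

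The abelian von Neumann algebra $Q(\Lat\sA)''\subseteq Q\sA Q$ has no minimal projections, so it contains a sequence of symmetries $r_l$ converging weakly to $0$. Note that $\|kr_lk'\|\to0$ whenever $k$ and $k'$ are compact. For $\alpha=(j,n)\in\bbN^2$, write $f_\alpha=f_n$ and $h_\alpha=h_n$. Enumerate $\bbN^2$ and choose symmetries $d_\alpha$ from the sequence $(r_l)$, one at a time, so that
\begin{equation}\label{cross}
\sum_{\alpha\ne\beta}\Bigl(\|f_\alpha^*d_\alpha d_\beta f_\beta\|+\|h_\alpha d_\alpha d_\beta h_\beta^*\|+\|h_\alpha d_\alpha d_\beta f_\beta\|\Bigr)<\frac15 .
\end{equation}
For a finite set $G\subseteq\bbN^2$ and vectors $\xi_j$,
\[
\Bigl\|\sum_{(j,n)\in G}d_{(j,n)}f_n\xi_j\Bigr\|^2\le\sum_{(j,n)\in G}\|f_n\xi_j\|^2+\eta_G\sup_j\|\xi_j\|^2,
\]
where $\eta_G$ is the part of the sum \eqref{cross} with $\alpha,\beta\in G$. It follows that $s_j=\sum_nd_{(j,n)}f_n$ converges strongly and that the row $S=(s_j)$ is bounded. Similarly, the adjoint of the series $t'_j=\sum_nh_nd_{(j,n)}$ converges strongly, and the column $T'=(t'_j)$ is bounded. All these operators lie in $Q\sA Q$.

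By \eqref{cross}, the matrix $T'S$ is within $1/5$ of the diagonal matrix with constant entry $\sum h_nf_n$. Thus $\|T'S-1\|<2/5$. The Neumann series shows that $(T'S)^{-1}$ has entries in the weak* closed algebra $Q\sA Q$. Take $(t_j)$ to be the column $(T'S)^{-1}T'$.
\end{proof}

From now on, $\sL\subseteq\sB(\sH)$ is a norm closed Lie subspace and $\sL_1$ is the norm closure of $[\sL,\sA]$. This is a Lie subspace contained in $\sL$.

\begin{lemma}\label{absorb}
If $y\in\sL_1$, $b\in\sA$ and $c\in\sA Q\sA$, then $cyb$ and $byc$ belong to $\sL_1$.
\end{lemma}

\begin{proof}
Let $e=s_1t_1$ and $f=1-e$. Then $e$ is an idempotent, and $s_j=fs_j$ and $t_j=t_jf$ for $j\ge2$. Put $\sW=\sL_1\cap e\sB(\sH)f$. We claim that $\sA\sW\sA\subseteq\sL_1$.

Let $y\in\sW$ and $a,b\in\sA$. Both $eay=[eae,y]$ and $ybf=[y,fbf]$ lie in $\sW$. In particular, $ybs_1t_j\in\sW$ for $j\ge2$, and so
\[
[ybs_1t_j,\,s_jt_1]=ybe-s_j(t_1ybs_1)t_j\in\sL_1 .
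\]
Average over $j=2,\dots,n+1$. By Lemma \ref{family}, the average of the last term has norm $O(1/n)$. Hence $ybe\in\sL_1$. Now consider the four corners of $ayb$. We have $eaybf\in\sW$, and $(eay)be\in\sL_1$ by what was just proved. The other two corners are
\[
faybe=[fae,ybe],\qquad faybf=[fae,ybf]+y(bfa)e,
\]
and these also lie in $\sL_1$. This proves the claim.

Reversing the order of all products and interchanging $s_j$ with $t_j$ gives the same conclusion for $\sW'=\sL_1\cap f\sB(\sH)e$. So the closed $\sA$-bimodule $\sY$ generated by $\sW$ and $\sW'$ is contained in $\sL_1$.

Let $\sC=\{c\in\sA\mid[\sL,c]\subseteq\sY\}$. This is a subalgebra of $\sA$, and the Jacobi identity shows that it is a Lie ideal. By \eqref{corner}, $[e,x]=exf-fxe\in\sY$ for $x\in\sL$, so $e\in\sC$. Therefore $\sC$ contains $[e,a]=eaf-fae$ and $[e,[e,a]]=eaf+fae$ for every $a\in\sA$. Thus it contains $e\sA f$ and $f\sA e$. It also contains $e\sA e$, because $eae=(eas_1t_2)(s_2t_1)$. Hence $\sC$ contains $\sA e\sA$, which equals $\sA Q\sA$ since $Q=t_1es_1$. For $c\in\sA Q\sA$, $x\in\sL$ and $a\in\sA$, we conclude that
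\[
c[x,a]=[x,ca]-[x,c]a\in\sY,\qquad[x,a]c=[x,ac]-a[x,c]\in\sY .
\]
As $\sY$ is a closed bimodule inside $\sL_1$, the lemma follows.
\end{proof}

Since $ay=Qay+PaQy+PaPyQ+PaPyP$, the lemma gives
\begin{equation}\label{reduce}
ay-(PaP)(PyP)\in\sL_1\qquad(a\in\sA,\ y\in\sL_1),
\end{equation}
and similarly for $ya$. In particular, $PyP\in\sL_1$.

Choose an orthonormal basis for $P\sH$ that is a union of bases for the atoms. For $z\in\sB(\sH)$, let $E(z)\in\sM$ be the diagonal of $PzP$ with respect to this basis. Note that $E(a)=E(\pi(a))$ for $a\in\sA$. The paving theorem \cite{MSS} states that, for each $z$ and each $\epsilon>0$, there are finitely many diagonal projections $p_i$ with sum $P$ such that $\|\sum p_izp_i-E(z)\|<\epsilon$. In other words,
\begin{equation}\label{pave}
PzP-E(z)\text{ is a norm limit of sums }\sum_{i\ne j}p_izp_j .
\end{equation}
Together with \eqref{corner}, this yields
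\begin{equation}\label{diagonal}
x-E(x)-QxQ\in\sL_1\qquad(x\in\sL).
\end{equation}

\begin{lemma}\label{ideal}
$\sK=\sL_1\cap\sS$ is an associative ideal in $\sA$.
\end{lemma}

\begin{proof}
Let $y\in\sK$ and $a\in\sA$. Since $ay\in\sS$, we must show that $ay\in\sL_1$. By \eqref{reduce}, we may assume that $y=PyP$ and $a=PaP$.

We have $E(y)=0$. If $q$ is a diagonal projection, \eqref{pave} shows that $yq$ is a limit of sums of terms $p_iy(p_jq)$ with $i\ne j$. So $yq\in\sL_1$, by \eqref{corner}. We also have $E(ay)=0$. Applying \eqref{pave} again, we see that $ay$ is a limit of sums of terms $q_iayq_j$, where $q_i$ and $q_j$ are orthogonal diagonal projections. But $q_iayq_j=[q_ia,yq_j]\in\sL_1$. The argument for $ya$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
Let $u\in\sA^{-1}$. The operator $v=\pi(u)+Q$ is invertible in $\sE$, so it suffices to prove that $\sL$ is invariant under conjugation by $w=v^{-1}u$. Note that $\pi(w)=P$.

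Let $x\in\sL$ and put $x'=E(x)+QxQ$. By \eqref{diagonal}, $x-x'\in\sL_1$, and by Theorem \ref{universal}, $\sL_1$ is similarity invariant. So we need only consider $x'$, which belongs to $\sL$. Let $y=[x',w]\in\sL_1$. Then $PyP\in\sL_1$, and
\[
PyP=[E(x),PwP]
\]
is an element of $\sA$ whose image under $\pi$ is $[E(x),P]=0$. Thus $PyP\in\sK$. By Lemma \ref{ideal}, $(Pw^{-1}P)(PyP)\in\sK$. Now \eqref{reduce} gives
\[
w^{-1}x'w-x'=w^{-1}y\in\sL_1\subseteq\sL .\qedhere
\]
\end{proof}

\subsection{The structure of closed Lie ideals}

Define a bounded linear map $\tau\colon\sA\to\sM$ by
\[
\tau(a)=\sum_{\dim F\sH<\infty}\frac{\tr(FaF)}{\dim F\sH}\,F .
\]
It factors through $\pi$ and vanishes on commutators. The closure of $[\sM,\sM]$ is $\sM\cap\ker\tau$. On the finite part of $\sM$ this follows from Dixmier's averaging theorem, and the properly infinite part is spanned by commutators.

\begin{theorem}\label{structure}
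Let $\sA$ be a completely distributive CSL algebra on a separable Hilbert space. A norm closed subspace $\sL\subseteq\sA$ is a Lie ideal if, and only if, there is a norm closed associative ideal $\sI$ such that
\[
\sI\cap\ker\tau\ \subseteq\ \sL\ \subseteq\ \{x\in\sA\mid[x,\sA]\subseteq\sI\}.
\]
One may take $\sI$ to be the closed associative ideal generated by $[\sL,\sA]$, and then $\overline{[\sL,\sA]}=\sI\cap\ker\tau$.
\end{theorem}

\begin{proof}
If the inclusions hold, then $[\sL,\sA]\subseteq\sI\cap\ker\tau\subseteq\sL$.

Suppose that $\sL$ is a Lie ideal. Then $\pi(\sL)$ is a Lie ideal in $\sM$. We use the following result (\cite[Proposition 5.25 and Theorem 5.27]{BKS}; see also \cite[Section 1]{Ro}). If $N$ is a Lie ideal in a \cstar algebra $M$, and $J$ is the closed associative ideal generated by $[N,M]$, then $\overline{[N,M]}=J\cap\overline{[M,M]}$. Let $\sJ$ be the closed associative ideal of $\sM$ generated by $[\pi(\sL),\sM]$. The quoted result says that $\pi(\sL_1)$ is a dense subspace of $\sJ_0=\sJ\cap\ker\tau$.

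We claim that $\sJ_0\subseteq\sL_1$. Since $\sJ_0$ is self-adjoint, it is enough to consider $m=m^*\in\sJ_0$. Given $\epsilon>0$, choose $x\in\sL_1$ with $\|\pi(x)-m\|<\epsilon$, and choose a self-adjoint $m'\in\sM$ with finite spectrum such that $\|m-m'\|<\epsilon$. We are free to take the basis defining $E$ to consist of eigenvectors for $m'$. Then $\|E(x)-m'\|=\|E(\pi(x)-m')\|<2\epsilon$. Also $E(x)\in\sL_1$, by \eqref{diagonal} and Lemma \ref{absorb}. So $\dist(m,\sL_1)<3\epsilon$, and the claim follows. Consequently, $\sL_1=\sJ_0+\sK$.

Put $\sI=\sJ+\sK$. This subspace is closed, since $\pi$ is a bounded projection. If $a\in\sS$, $x\in\sL$ and $b\in\sA$, then Lemma \ref{ideal} gives
\[
a[x,b]=[x,ab]-[x,a]b\in\sK .
\]
Hence $\sS\sJ_0\subseteq\sK$. Since $\sJ_0$ generates $\sJ$, it follows that $\sS\sJ\subseteq\sK$; similarly, $\sJ\sS\subseteq\sK$. As $\sA=\sM+\sS$, the space $\sI$ is an associative ideal. It is generated by $\sL_1$, and $\sI\cap\ker\tau=\sJ_0+\sK=\sL_1$. Both inclusions follow.
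\end{proof}

In the triangular atomic case, the description takes the form found in \cite{HP} for triangular AF algebras. The next corollary applies, for instance, to the upper triangular operators on $\ell^2$.

\begin{corollary}
Suppose that the atoms of $\sA$ have rank one and sum $1$. The norm closed Lie ideals of $\sA$ are exactly the spaces $\sF+\sK$, where $\sK$ is a closed associative ideal consisting of operators with zero diagonal and $\sF$ is a closed subspace of $\{d\in\sE\mid[d,\sA]\subseteq\sK\}$.
\end{corollary}

\begin{proof}
Such a space is clearly a closed Lie ideal. Conversely, commutators in $\sA$ have zero diagonal, so $\sL_1=\sK$ for any closed Lie ideal $\sL$. By \eqref{diagonal}, $\sL=(\sL\cap\sE)+\sK$.
\end{proof}

\section{Counterexamples}\label{examples}

We begin with a closed Lie ideal that is not similarity invariant. The algebra is semisimple and is made up of $2\times2$ matrices of analytic functions.

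\begin{example}\label{ex:semisimple}
Let $\Omega=\{z\mid1/2<|z|<2\}$. For $f\in H^\infty(\Omega\times\bbD)$, write $f(z,\lambda)=f_0(z)+\lambda f_1(z)+\cdots$. Let $\sA$ consist of the matrices
\[
a=\begin{pmatrix}f&g\\h&k\end{pmatrix}\in M_2(H^\infty(\Omega\times\bbD))
\]
such that $h_0=h_1=0$, $k_0=f_0$ and $k_1=f_1+zf_0'$. The product rule shows that $\sA$ is an algebra. It is weak* closed as an algebra of multiplication operators on $L^2(\Omega\times\bbD)\otimes\bbC^2$. The evaluations at points with $\lambda\ne0$ map $\sA$ onto $M_2$ and separate its elements, so $\sA$ is semisimple.

Let $\sL$ be the weak* closed subspace of $\sA$ defined by the conditions
\[
f_0=f_1=0,\qquad g_0\text{ is constant},\qquad\int_{|z|=1}g_1(z)\,\frac{dz}z=0 .
\]
Suppose that $x\in\sL$ and that the constant in its $(1,2)$ entry is $\mu$. If $a$ is as displayed above, then
\[
[x,a]\equiv\mu\lambda zf_0'(z)\,e_{12}\pmod{\lambda^2}.
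\]
The integral of $f_0'$ around the circle is zero, so $\sL$ is a Lie ideal. It contains $e_{12}$. The element $u=\diag(z,ze^\lambda)$ is invertible in $\sA$, but $u^{-1}e_{12}u=e^\lambda e_{12}\notin\sL$.
\end{example}

The next example shows that the obstruction in Theorem \ref{criterion} is not determined by $K_1$. So Jordan cocycles cannot be replaced there by cyclic cocycles. Nor can the double commutators in Theorem \ref{universal} be replaced by single ones.

\begin{example}
Let $G$ be the free group on two generators $g$ and $h$, and let $\sA$ be the weighted group algebra $\ell^1(G,(1+|a|)^3)$. Write $a\mapsto\bar a$ for the abelianization $G\to\bbZ^2$, and let $\omega$ be the determinant form on $\bbZ^2$. Mapping $G$ to the Heisenberg group produces a function $\zeta$ with $\zeta(g)=\zeta(h)=0$ and
\[
\zeta(ab)=\zeta(a)+\zeta(b)+\omega(\bar a,\bar b).
\]
Then $|\zeta(a)|\le|a|^2$, and the commutator $w=(g,h)$ has $\zeta(w)=2$.

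When $ab\ne1$, the element $ab$ translates an axis in the Cayley tree. Let $\theta(a,b)$ be the signed distance from the projection of $1$ to the projection of $a$ on this axis, divided by the translation length. Set $\theta(a,b)=0$ if $ab=1$. Then $|\theta(a,b)|\le|a|$. Projecting $1$, $a$, $ab$ and $abc$ to the axis of $abc$ shows that
\[
\theta(a,bc)+\theta(b,ca)+\theta(c,ab)=1\qquad(abc\ne1).
\]
In particular, $\theta(a,b)+\theta(b,a)=1$ when $ab\ne1$. Define
\[
\phi(a,b)=\zeta(b)-\zeta(a)+\zeta(ab)\bigl(\theta(a,b)-\theta(b,a)\bigr)
\]
if $\bar a+\bar b=0$, and $\phi(a,b)=0$ otherwise. This extends to a bounded antisymmetric form on $\sA$.

Suppose that $\bar a+\bar b+\bar c=0$, and put $\sigma=\zeta(a)+\zeta(b)+\zeta(c)$. Then $\omega(\bar a,\bar b)$ and $\zeta(abc)=\sigma+\omega(\bar a,\bar b)$ are unchanged by cyclic permutations of $a,b,c$. Hence
\[
\phi(ab,c)+\phi(bc,a)+\phi(ca,b)=-\sigma-3\omega(\bar a,\bar b)+\zeta(abc)=-2\omega(\bar a,\bar b).
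\]
For all other triples the left side is zero. In every case it changes sign when $a$ and $b$ are interchanged, and this is \eqref{J}. So $\phi$ is a bounded Jordan cocycle, while $\phi(w^{-1},w)=4$.
\end{example}

We turn to subspaces that are not closed. Both of our examples rest on one algebraic fact. In its statement, $\sA y\sA$ denotes the associative ideal generated algebraically by $y$.

\begin{proposition}\label{residue}
Let $\chi_1,\chi_2,\dots$ be characters of an algebra $\sA$, and let $u\in\sA^{-1}$ be such that the numbers $\chi_i(u)$ are distinct. Let $y\in\sA$. Suppose that for all $i<j$ there is a linear functional $\psi_{ij}$ on $\sA y\sA$ with $\psi_{ij}(ayb)=\chi_i(a)\chi_j(b)$. Then the Lie ideal generated by $y$ does not contain $u^{-1}yu$, and the similarity invariant subspace generated by $y$ does not contain $[y,u^{-1}]$.
\end{proposition}

\begin{proof}
Let $\sU$ be a free ultrafilter on $\bbN$. The ultrapower $K=\bbC^{\bbN}/\sU$ is an algebraically closed field. Let $\rho(a)\in K$ be the class of the sequence $(\chi_i(a))$. If $\sum_na_nyb_n=0$, then $\sum_n\chi_i(a_n)\rho(b_n)=0$ for each $i$. Applying linear functionals on $K$ to this relation, we find that $\sum_n\rho(a_n)\otimes\rho(b_n)=0$ in $K\otimes_{\bbC}K$.

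The element $\rho(u)$ is transcendental over $\bbC$, so it belongs to a transcendence basis for $K$. Send $\rho(u)$ to $t$, and send the other basis elements to themselves as constants. This extends to an embedding of $K$, over $\bbC$, in the algebraically closed field of Puiseux series in $t$ with coefficients in $K$. From now on we regard $\rho$ as taking values in that field. With $'=d/dt$, the formulas
\[
\Psi_0(ayb)=\rho(a)\rho(b),\qquad\Psi(ayb)=\rho(a)\rho(b)'
\]
define linear maps on $\sA y\sA$. They satisfy $\Psi_0([z,c])=0$ and $\Psi([z,c])=\Psi_0(z)\rho(c)'$.

Thus $\Psi(y)=0$ and $\Psi([y,c])=\rho(c)'$, while $\Psi$ vanishes on all longer iterated commutators of $y$. So $\Psi$ maps the Lie ideal generated by $y$ into the set of derivatives. A derivative has no $t^{-1}$ term, whereas $\Psi(u^{-1}yu)=t^{-1}$.

For the second assertion, note that $\Psi(v^{-1}yv)=\rho(v)'/\rho(v)$ has no $t^{-2}$ term for any $v\in\sA^{-1}$, whereas $\Psi([y,u^{-1}])=-t^{-2}$.
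\end{proof}

\begin{theorem}\label{nonclosed}
The algebra $\sT$ of upper triangular operators on $\ell^2(\bbN)$ contains a Lie ideal that is not similarity invariant, and a similarity invariant subspace that is not a Lie ideal. The same is true of some unital AF \cstar algebra.
\end{theorem}

\begin{proof}
Divide $\bbN$ into consecutive intervals of lengths $N=1,2,3,\dots$. For $a\in\sT$, let $a^{(N)}$ be the compression to the $N$th interval, indexed by $1,\dots,N$. Each of these compressions is multiplicative on $\sT$. Put $\chi_i(a)=\lim_{N\to\sU}a^{(N)}_{ii}$. Let $y$ be block diagonal, with
\[
y^{(N)}_{ij}=N^{j-i-N}\quad(i<j)
\]
and all other entries zero. Then $\|y^{(N)}\|\le\sum_{k=1}^{N-1}N^{k-N}\le1$, so $y\in\sT$. For $a,b\in\sT$ and fixed $i<j$,
\[
N^{N+i-j}(ayb)^{(N)}_{ij}=\sum_{i\le k<l\le j}a^{(N)}_{ik}N^{(l-k)-(j-i)}b^{(N)}_{lj}=a^{(N)}_{ii}b^{(N)}_{jj}+O(1/N).
\]
So we may define $\psi_{ij}(z)=\lim_{N\to\sU}N^{N+i-j}z^{(N)}_{ij}$ on $\sT y\sT$. Apply Proposition \ref{residue}, taking $u$ to be the diagonal operator with $u^{(N)}_{ii}=1+1/i$.

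For the second algebra, choose a sequence $(i_n,j_n)$ in which every pair $i<j$ occurs infinitely often. Let $\sA$ be the \cstar algebra of those sequences $a=(a_n)$ in $M_2$ for which there is a convergent scalar sequence $(\chi_i(a))_i$ such that
\[
\bigl\|a_n-\diag(\chi_{i_n}(a),\chi_{j_n}(a))\bigr\|\to0 .
\]
The numbers $\chi_i(a)$ are determined by $a$, and each $\chi_i$ is a character. The algebra is an extension of the AF algebra of convergent sequences by the AF algebra $c_0(M_2)$, so it is AF. Let $y=(n^{-1}e_{12})$. For $z\in\sA y\sA$, let $\psi_{ij}(z)$ be the limit of $n\,(z_n)_{12}$ along those $n$ for which $(i_n,j_n)=(i,j)$. Then $\psi_{ij}(ayb)=\chi_i(a)\chi_j(b)$. Proposition \ref{residue} applies, with $u$ a unitary satisfying $\chi_k(u)=\exp(\sqrt{-1}/k)$.
\end{proof}

\begin{remark}
The invertible group of an AF \cstar algebra is connected. So Theorem \ref{nonclosed} shows that closure is essential in \cite[Theorem 1]{HP}, as well as in Theorem \ref{norm}.
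\end{remark}

\end{document}
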